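\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Two-scale limits of generalized principal eigenvalues and
Fisher--KPP speeds in almost periodic media: a proof by test functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Liang, Xu and Zhou found the limits, with rates, of
the generalized principal eigenvalues and spreading speeds of a Fisher--KPP
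equation in an almost periodic medium with two scales, as one scale tends to
zero or to infinity. We give a simpler proof of these theorems by testing the
eigenvalue with explicit functions. For slow oscillation, two applications of
Jensen's inequality give the limit and the rate together, and the rate now
covers every almost periodic growth rate. We also give a short proof that a mean
zero perturbation of the growth rate accelerates propagation in both regimes.

\section{Introduction}

The subject of this paper is the reaction-diffusion equation
\begin{equation}\label{kpp}
u_t-\tr(A_LD^2u)-B_L\cdot Du=(c_L+\tilde c)\,u(1-u),\qquad t>0,\ x\in\RR^n,
\end{equation}
with nonzero initial data in $C_c(\RR^n,[0,1])$. Here $L>0$, $A=(a^{ij})$,
$B=(b^i)$, and $f_L(x)=f(x/L)$ for any function $f$. The hypotheses are those of
\cite{LXZ}:
\begin{itemize}
\item[(H1)] $A$ is symmetric and $\alpha_mI\le A\le\alpha_MI$, where
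$0<\alpha_m\le\alpha_M$.
\item[(H2)] $A,B,c,\tilde c$ have finite $C^{2,\gamma}(\RR^n)$ norm for some
$\gamma\in(0,1)$. They are almost periodic, that is, uniform limits of
trigonometric polynomials.
\end{itemize}

Solutions of such equations invade the state $0$ with an asymptotic speed in each
direction. This goes back to Aronson and Weinberger \cite{AW} for homogeneous
media and to G\"artner and Freidlin \cite{GF} for periodic media. For periodic
coefficients with a single scale, the limit of the speed as $L\to\infty$ was found
in \cite{HFR,HNR}, and the limit as $L\to0$, for equations in divergence form, in
\cite{EHR,Na}.

An almost periodic elliptic operator $\Lcal$ need not have a positive almost
periodic eigenfunction. Berestycki and Nadin \cite{BN} proved, however, that
\begin{equation}\label{gpe}
\sup\{\mu:\ \exists\phi,\ \Lcal\phi\ge\mu\phi\}
=\inf\{\mu:\ \exists\phi,\ \Lcal\phi\le\mu\phi\},
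\end{equation}
where $\phi$ ranges over the functions in $C^2\cap W^{1,\infty}(\RR^n)$ with
positive infimum. The common value is the \emph{generalized principal
eigenvalue}, and such eigenvalues determine the speeds of \eqref{kpp}.

Liang, Xu and Zhou \cite{LXZ} obtained the limits of the eigenvalues and speeds as
$L\to0$ and $L\to\infty$, together with rates. They prove the limits by
compactness and perturbed test functions, and the rates by separate arguments.
For $L\to\infty$ they differentiate approximate correctors with respect to their
parameters and adapt the three-variable comparison argument of \cite{QSTY}.

Our aim is to prove the same theorems directly from \eqref{gpe}. For $L\to0$, one
test function serves for both the limit and the rate. For $L\to\infty$, we use
that the Hamiltonian is convex, so that an average of subsolutions is almost a
subsolution. Averaging correctors over nearby points gives the upper bound.
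Averaging translates of one subsolution over almost periods gives the lower
bound. These two constructions, \eqref{U} and \eqref{psi} below, are the main
contribution. They need no doubling of variables and no differentiability in
parameters. No result of \cite{LXZ} is assumed.

Several ingredients come from earlier work. The measure of almost periodicity and
its use in oscillation estimates are from \cite{ACS,Sh,LXZ}. Averaging
subsolutions of convex equations is a standard device; see for instance
\cite{KRV}. Han and Jang \cite{HJ} obtained a square root rate for periodic first
order equations by freezing the slow variable along optimal curves. The test
function of Section~3 is the classical two-scale expansion \cite{BLP}, which
\cite{LXZ} uses for the rate. Almost periodic nondivergence operators were
homogenized in \cite{ZS}, under an extra condition when $n\ge3$. The use of a
quantitative strong maximum principle in homogenization follows \cite{CSW}.

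Section~2 collects the preliminaries and states the theorems. Sections~3 and~4
treat $L\to0$ and $L\to\infty$, and Section~5 treats the effect of $\tilde c$. The
explicit one-dimensional formulas of \cite{LXZ} and their consequences are not
revisited.

\section{Preliminaries and main results}

We write $\|\cdot\|$ for the supremum norm, $\BB(x,r)$ for a ball, and $C_b^2$ for
the $C^2$ functions on $\RR^n$ with bounded derivatives of order $0,1,2$. The mean
of an almost periodic function is $\langle f\rangle$. Fix a smooth probability
density $\eta$ supported in $\BB(0,1)$, and put $\eta_T=T^{-n}\eta(\cdot/T)$.
Constants $C,\kappa>0$, and those in $O(\cdot)$, may depend on $n$, on the
coefficients and on a bound for $|p|$, but never on $L$, $R$, $\eps$ or $\delta$.

\subsection{Effective Hamiltonians}

For an almost periodic, possibly vector-valued, function $f$, let
\[
\rho(R;f)=\sup_{y\in\RR^n}\ \min_{|z|\le R}\|f(\cdot+y)-f(\cdot+z)\|.
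\]
This decreases to $0$ as $R\to\infty$. Given $R>0$, tile $\RR^n$ by cubes of
diameter $R$. On the cube with center $y$ put $\pi=y-z$, where $z$ attains the
minimum. The piecewise constant map $\pi$ sends each point to a nearby almost
period:
\begin{equation}\label{pi}
|\pi(z)-z|\le2R,\qquad \|f(\cdot+\pi(z))-f\|\le\rho(R;f)\qquad(z\in\RR^n).
\end{equation}

Let $\Lcal=\tr(A_*D^2)+B_*\cdot D+c_*$, where $\mathbf a=(A_*,B_*,c_*)$ is
Lipschitz and almost periodic and $A_*$ satisfies (H1). Let $\lambda$ be its
generalized principal eigenvalue, and set
\[
H[v]=e^{-v}\Lcal e^v=\tr(A_*D^2v)+Dv\cdot A_*Dv+B_*\cdot Dv+c_*.
\]
Taking $\phi=e^v$ in \eqref{gpe} gives our basic tool:
\begin{equation}\label{test}
\inf H[v]\le\lambda\le\sup H[v]\qquad\text{for all }v\in C_b^2.
\end{equation}
The next lemma is essentially in \cite{LS}. It shows that $H[v]=\lambda$ can be
solved in $C_b^2$ up to an arbitrarily small error. For this reason $\lambda$ is
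also called the \emph{effective Hamiltonian} of $H$.

\begin{lemma}\label{disc}
For $0<\eps\le1$ there is $u_\eps\in C_b^2$ with $H[u_\eps]=\eps u_\eps$. It
satisfies
\begin{equation}\label{comp}
\eps\|u_\eps-v\|\le\|H[v]-\eps v\|\qquad\text{for all }v\in C_b^2,
\end{equation}
and, for every $R>0$,
\[
\|Du_\eps\|+\|D^2u_\eps\|\le C,\qquad
\|\eps u_\eps-\lambda\|\le C\big(\rho(R;\mathbf a)+\eps R\big).
\]
Here $C$ depends only on $n$, $\alpha_m$ and $\|\mathbf a\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
The equation $\Lcal\phi=\eps\phi\ln\phi$ has the constant sub- and supersolutions
$e^{\mp\|c_*\|/\eps}$, and hence a solution $\phi=e^{u_\eps}$ between them. View
it as a linear equation for $\phi$ with the bounded potential $c_*-\eps u_\eps$.
Harnack's inequality and the interior gradient estimate give $|D\phi|\le C\phi$.
The potential is therefore Lipschitz, and Schauder's estimate gives
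$|D^2\phi|\le C\phi$. This bounds $Du_\eps$ and $D^2u_\eps$.

Inequality \eqref{comp} is the maximum principle for the linear equation
satisfied by $u_\eps-v$. Apply it to $v=u_\eps(\cdot+\pi(z))$, with $\pi$ chosen
for $\mathbf a$. This gives $\eps|u_\eps(\pi(z))-u_\eps(0)|\le C\rho(R;\mathbf a)$,
so $\osc(\eps u_\eps)\le C(\rho(R;\mathbf a)+\eps R)$. By \eqref{test}, $\lambda$
lies between the infimum and the supremum of $\eps u_\eps$.
\end{proof}

The large-scale limit is defined through a first order problem.

\begin{proposition}[Ishii \cite{Is}]\label{ishii}
Let $G(y,q)$ be bounded, Lipschitz, and almost periodic in $y$, all locally
uniformly in $q$. Let it be convex in $q$ and tend to $+\infty$ as $|q|\to\infty$,
uniformly in $y$. For each $p$ there is a unique number $\Lambda(p)$, the
effective Hamiltonian, such that for every $\delta>0$ the inequalities
$\Lambda(p)-\delta\le G(y,Dw-p)\le\Lambda(p)+\delta$ have a bounded uniformly
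continuous viscosity solution $w_\delta$.
\end{proposition}

We use this in the familiar form
\begin{equation}\label{infsup}
\Lambda(p)=\inf_{w\in W^{1,\infty}(\RR^n)}\ \esssup_y\,G(y,Dw(y)-p).
\end{equation}
Indeed, $w_\delta$ is Lipschitz by coercivity and satisfies the upper inequality
almost everywhere, which gives ``$\ge$''. For ``$\le$'', convexity lets us mollify
$w$ and so assume it smooth. Then use the lower inequality at a minimum point of
$w_\delta-w+\delta\sqrt{1+|y|^2}$, and let $\delta\to0$.

\subsection{Main results}

Put
\[
\tilde H(x,y,q,X)=\tr(A(y)X)+q\cdot A(y)q+B(y)\cdot q+c(y)+\tilde c(x).
\]
Let $\lambda(L,p)$ be the effective Hamiltonian of $\tilde H(x,x/L,Dv-p,D^2v)$.
It is the generalized principal eigenvalue of the linearization of \eqref{kpp} at
$0$, conjugated by $e^{p\cdot x}$. In statements about speeds we assume, as in
\cite{LXZ}, that
\begin{equation}\label{spread}
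\|B\|^2<4\alpha_m(\inf c+\inf\tilde c).
\end{equation}
By \cite{BN}, the spreading speed of \eqref{kpp} in a direction
$e\in\mathbb S^{n-1}$ is then
\[
\omega(e;L)=\inf_{p\cdot e>0}\frac{\lambda(L,p)}{p\cdot e}.
\]
The five theorems below contain Theorems 2.2--2.8 of \cite{LXZ}. We start with
small scales.

\begin{theorem}\label{zero}
Let $\iota$ be the linear functional of Lemma~\ref{iota}, which depends only on
$A$. As $L\to0$, $\lambda(L,p)$ converges, locally uniformly in $p$, to the
effective Hamiltonian $\overline\lambda(p)$ of
\begin{equation}\label{hom}
\tr(\iota(A)D^2v)+(Dv-p)\cdot\iota(A)(Dv-p)+\iota(B)\cdot(Dv-p)+\iota(c)+\tilde c(x).
\end{equation}
Moreover,
$\omega(e;L)\to\omega(e;0):=\inf_{p\cdot e>0}\overline\lambda(p)/(p\cdot e)$.
\end{theorem}

\begin{theorem}\label{zerorate}
For $\sigma\in(0,1)$, put
$\Theta_\sigma(L)=\inf_{0<R<1/L}\big(\rho(R;(A,B,c))+(LR)^\sigma\big)$. Then
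\[
|\lambda(L,p)-\overline\lambda(p)|+|\omega(e;L)-\omega(e;0)|
\le C_\sigma\Theta_\sigma(L).
\]
If $A,B,c$ are periodic with common periods, the bound is $C_\sigma L^\sigma$.
\end{theorem}

For large scales, freeze $y$ and $q$, and let $\overline H(y,q)$ be the effective
Hamiltonian of $\tilde H(x,y,Dv+q,D^2v)$, where $v=v(x)$.

\begin{theorem}\label{inf}
Proposition~\ref{ishii} applies to $G=\overline H$. As $L\to\infty$,
$\lambda(L,p)$ converges to the resulting $\Lambda(p)$, locally uniformly in $p$.
Moreover, $\omega(e;L)\to\omega(e;\infty):=\inf_{p\cdot e>0}\Lambda(p)/(p\cdot e)$.
\end{theorem}

\begin{theorem}\label{infrate}
For all $L>0$ and $R\ge1$,
\[
|\lambda(L,p)-\Lambda(p)|+|\omega(e;L)-\omega(e;\infty)|
\le C\big(\rho(R;\tilde c)+\sqrt{R/L}\,\big).
\]
In particular, the error is $O(L^{-\tau/(2\tau+1)})$ if
$\rho(R;\tilde c)\le CR^{-\tau}$ for some $\tau>0$ and all $R\ge1$. It is
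$O(L^{-1/2})$ if $\tilde c$ is periodic.
\end{theorem}

\begin{theorem}\label{acc}
Suppose $\tilde c\not\equiv0$ and $\langle\tilde c\rangle=0$. For all sufficiently
small and all sufficiently large $L$, the speed $\omega(e;L)$ is strictly larger
than the corresponding speed with $\tilde c$ replaced by $0$.
\end{theorem}

\begin{remark}\label{speeds}
Only the statements about eigenvalues need proof. By \eqref{spread} and
\eqref{test} with $v=0$,
\[
\kappa(1+|p|^2)\le\lambda(L,p)\le C(1+|p|^2),
\]
and these bounds pass to the limits. Comparison with $p=e$ shows that each infimum
defining a speed may be restricted to the set
$\{p:\kappa(1+|p|^2)\le2C\,p\cdot e\}$. There $|p|$ is bounded and $p\cdot e$ is
bounded away from $0$, uniformly in $L$ and $e$. So locally uniform estimates for
eigenvalues transfer to speeds.
\end{remark}

\section{The limit $L\to0$: Proof of Theorems \ref{zero} and \ref{zerorate}}

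Write $\Acal=\tr(AD^2)$ and $\Acal_L=\tr(A_LD^2)$. To construct $\iota$ we use
Krylov's quantitative strong maximum principle; see \cite[Section~1]{Si}. Let $M$
be a uniformly elliptic matrix field on $\BB(0,2)\subset\RR^d$, and let
$0\le U\in C^2$ satisfy $\tr(MD^2U)\le0$ there. Then
\begin{equation}\label{qsmp}
\inf_{\BB(0,1)}U\ge\kappa\Big(\int_{\BB(0,1)}|\tr(MD^2U)|^s\Big)^{1/s},
\end{equation}
where $\kappa>0$ and $s\in(0,1]$ depend only on $d$ and the ellipticity constants.

\begin{lemma}\label{iota}
For each almost periodic $f$ there is a unique number $\iota(f)$ with the
following property: for every $\delta>0$, some $\chi\in C_b^2$ satisfies
$\|\Acal\chi+f-\iota(f)\|\le\delta$. The map $\iota$ is linear, and
\begin{equation}\label{iotatest}
\inf(f+\Acal v)\le\iota(f)\le\sup(f+\Acal v)\qquad\text{for all }v\in C_b^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $N(f)$ be the infimum of $\osc(f+\Acal v)$ over those $v\in C_b^2$ for which
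$\Acal v$ is almost periodic. We claim that $N(f)\le(1-\kappa)\osc f$, with
$\kappa>0$ independent of $f$.

By density and an affine change of $f$, we may take $f$ to be a trigonometric
polynomial with $\inf f=0$, $\sup f=1$ and $\langle f\rangle\ge1/2$. Choose $T$ so
that $f$ has average at least $1/3$ on every ball of radius $T/2$. Let
$h\in C_b^2$ solve $h-T^2\Acal h=f$. The maximum principle gives $0\le h\le1$ and
\[
\|h(\cdot+z)-h\|\le\|f(\cdot+z)-f\|+CT^2\|D^2h\|\,\|A(\cdot+z)-A\|,
\]
so $h$ is almost periodic. For any $x_0$, the function
$U(x,t)=h(x_0+Tx)\cos(t/2)$ is nonnegative on $\BB(0,2)\subset\RR^{n+1}$, and
\[
\tr\big(A(x_0+Tx)D_x^2U\big)+4U_{tt}=-f(x_0+Tx)\cos(t/2).
\]
Since $f^s\ge f$, \eqref{qsmp} gives $h(x_0)\ge\kappa$. Thus $f+\Acal(T^2h)=h$ has
oscillation at most $1-\kappa$, which proves the claim.

Applying the claim to each admissible $f+\Acal v$ gives
$N(f)\le(1-\kappa)N(f)$, so $N(f)=0$. For any $v,v'\in C_b^2$ we have
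$\inf\Acal(v-v')\le0$, as one sees at approximate maximum points of $v-v'$. Hence
the intervals $[\inf(f+\Acal v),\sup(f+\Acal v)]$ meet pairwise. Some are
arbitrarily short, so they have exactly one common point, which is $\iota(f)$.
Linearity follows by adding correctors.
\end{proof}

By \eqref{iotatest} with $v=0$, the matrix $\iota(A)$ satisfies (H1), so
$\overline\lambda(p)$ is defined. Below, $f$ ranges over the entries of $(A,B,c)$.

\begin{lemma}\label{twoscale}
Suppose that for each $f$ there is $V_f\in C_b^2$ with
\[
\|V_f\|+\|DV_f\|+\|\Acal_LV_f+f_L-\iota(f)\|\le\delta.
\]
Then $|\lambda(L,p)-\overline\lambda(p)|\le C\delta$.
\end{lemma}

\begin{proof}
Both eigenvalues are bounded, so we may assume $\delta\le1$. Let $w=u_\eps$ be
given by Lemma~\ref{disc} for \eqref{hom}. The only variable coefficient is
$\tilde c\in C^{2,\gamma}$. Schauder's estimates for the differentiated equation
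therefore give $\|D^kw\|\le C$ for $1\le k\le4$. Write
\[
\tilde H(x,y,Dw(x)-p,D^2w(x))=\sum_fg_f(x)f(y)+\tilde c(x).
\]
The $g_f$ are the functions $D_{ij}w+(D_iw-p_i)(D_jw-p_j)$, $D_iw-p_i$ and $1$, so
$\|g_f\|_{C^2}\le C$. The test function $v=w+\sum_fg_fV_f$ satisfies
$Dv=Dw+O(\delta)$ and $D^2v=D^2w+\sum_fg_fD^2V_f+O(\delta)$. Hence
\begin{align*}
\tilde H(x,x/L,Dv-p,D^2v)&=\sum_fg_f\,(f_L+\Acal_LV_f)+\tilde c+O(\delta)\\
&=\sum_fg_f\,\iota(f)+\tilde c+O(\delta)=\eps w+O(\delta).
\end{align*}
Apply \eqref{test} and let $\eps\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{zero}}]
Given $\delta>0$, let $\chi_f$ be the corrector of Lemma~\ref{iota} with error
$\delta/2$. For small $L$, Lemma~\ref{twoscale} applies to $V_f=L^2\chi_f(\cdot/L)$.
\end{proof}

The rate needs a $W^{2,r}$ estimate that is uniform in $L$. In \cite{LXZ},
estimates of this kind are attributed to classical elliptic theory. The classical
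constants depend on the modulus of continuity of $A_L$, so we give a proof. The
periodic case is due to Avellaneda and Lin \cite{AL}. The estimate is used only
for Theorem~\ref{zerorate}.

Fix $\sigma\in(0,1)$ and $r=n/(1-\sigma)$, on which constants may now depend. Let
$\|\cdot\|_r$ be the norm of $L^r(\RR^n)$. For $u\in W^{2,r}(\RR^n)$, $\mu>0$ and
$z\in\RR^n$, we have
\begin{align}
\|u\|_{W^{2,r}}&\le C(\|u\|_r+\|\Acal u\|_r),\label{cz}\\
\mu\|u\|_r&\le C\|(\mu-\Acal)u\|_r,\label{kr}\\
\mu\|u(\cdot+z)-u\|_r&\le C(\sqrt\mu\,|z|)^\beta\|(\mu-\Acal)u\|_r\label{ks}
\end{align}
for some $\beta>0$. The first is \cite[Theorem~9.11]{GT}, summed over unit balls.
The second is Krylov's estimate \cite[Section~3.5]{Kr}; see also the proof of
\cite[Theorem~2.7(ii)]{DKL}. Its constant depends only on $n$, $r$ and the
ellipticity. The same is true of the Krylov--Safonov estimate
\cite[Theorem~9.20 and Corollary~9.24]{GT},
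\[
|u(x+z)-u(x)|\le C|z|^\beta\big(\|u\|_{L^r(\BB(x,2))}+\|\Acal u\|_{L^r(\BB(x,2))}\big)
\qquad(|z|\le1).
\]
Integrating its $r$th power in $x$ and using \eqref{kr} gives \eqref{ks} for
$\mu=1$ and $|z|\le1$. For $|z|>1$ use \eqref{kr} alone, and for general $\mu$
rescale. By \eqref{cz}, \eqref{kr} and the method of continuity,
$\mu-\Acal:W^{2,r}\to L^r$ is an isomorphism.

\begin{lemma}\label{uniform}
Put $\|g\|_*=\sup_x\|g\|_{L^r(\BB(x,1))}$. There is $L_0>0$ such that, for
$L\le L_0$ and $u\in C_b^2$,
\[
\|u\|_{C^{1,\sigma}}+\|D^2u\|_*\le C\|u-\Acal_Lu\|_*.
\]
\end{lemma}

\begin{proof}
We first bound the norm $K_\mu<\infty$ of $D^2(\mu-\Acal)^{-1}$ on $L^r$ for small
$\mu$. Let $\|F\|_r=1$ and $0<\mu\le\nu\le1\le t$. Let $\chi^{ij}$ be the
corrector of Lemma~\ref{iota} for $a^{ij}$, with error $\delta$. Summing over
repeated indices, define
\begin{gather*}
v_1=(\nu-\Acal)^{-1}F,\qquad g=(\nu-\mu)v_1,\qquad
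h=\big(\mu-\iota(a^{ij})D_{ij}\big)^{-1}(\eta_t*g),\\
v=v_1+h+\chi^{ij}D_{ij}h.
\end{gather*}
By \eqref{kr} and \eqref{ks}, $\|g\|_r\le C$ and
$\|\eta_t*g-g\|_r\le C(t\sqrt\nu)^\beta$. The Calder\'on--Zygmund estimate for
constant coefficients gives $\|D^2h\|_r\le C$ and $\|D^3h\|_r+\|D^4h\|_r\le C/t$.
Since $(\mu-\Acal)v_1=F-g$, we have
\begin{align*}
(\mu-\Acal)v-F={}&(\eta_t*g-g)-\big(\Acal\chi^{ij}+a^{ij}-\iota(a^{ij})\big)D_{ij}h\\
&+\chi^{ij}(\mu-\Acal)D_{ij}h-2AD\chi^{ij}\cdot D(D_{ij}h).
\end{align*}
The $L^r$ norm of this is at most
$C\big((t\sqrt\nu)^\beta+\delta+\|\chi\|_{C^1}(\nu+1/t)\big)$. Fix $\delta$, then
$t$, then $\nu$, so that this is at most $1/2$. By \eqref{cz} and \eqref{kr},
$\|D^2v\|_r\le C_1$ with $C_1$ independent of $\mu$ and $F$. Hence
$K_\mu\le C_1+K_\mu/2$, that is, $K_\mu\le2C_1$ for $\mu\le\nu$.

Take $\mu=L^2$ and rescale. With \eqref{kr} and interpolation, we obtain
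\[
\|u\|_{W^{2,r}}\le C\|u-\Acal_Lu\|_r\qquad(u\in W^{2,r},\ L\le L_0:=\sqrt\nu).
\]
For $u\in C_b^2$, apply this to $\zeta u$, where
$\zeta=\exp(-s\sqrt{1+|x-x_0|^2})$ and $0<s\le1$. Since
$|D\zeta|+|D^2\zeta|\le Cs\zeta$, the commutator terms are absorbed by the left
side for a small fixed $s$. Thus
$\|u\|_{W^{2,r}(\BB(x_0,1))}\le C\|u-\Acal_Lu\|_*$ for every $x_0$, and Morrey's
inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{zerorate}}]
We follow the translation argument of \cite{Sh,LXZ}. Let $L\le L_0$, and let
$V=V_f\in C_b^2$ solve
\[
V-\Acal_LV=f_L-\iota(f).
\]
By Lemma~\ref{uniform}, $\|V\|_{C^{1,\sigma}}+\|D^2V\|_*\le C$. Let $0<R<1/L$,
choose $\pi$ for $(A,B,c)$, and write $\rho=\rho(R;(A,B,c))$. For $z\in\RR^n$ put
$z'=L\pi(z/L)$ and $V'=V(\cdot+z')$. Then
\[
(1-\Acal_L)(V'-V)=\tr\big((A_L(\cdot+z')-A_L)D^2V'\big)+f_L(\cdot+z')-f_L,
\]
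so Lemma~\ref{uniform} gives $\|V'-V\|_{C^1}\le C\rho$. Since $|z-z'|\le2LR$, we
also have $\|V(\cdot+z)-V'\|_{C^1}\le C(LR)^\sigma$. Therefore $V$ and each $D_iV$
have oscillation at most $C\Theta_\sigma(L)$.

Each of these functions takes values arbitrarily close to $0$. For
$V=\Acal_LV+f_L-\iota(f)$ this follows from \eqref{iotatest}, and for $D_iV$ from
the boundedness of $V$. So Lemma~\ref{twoscale} applies with
$\delta=C\Theta_\sigma(L)$.

For $L>L_0$ the estimate is trivial: the left side is bounded, and
$\Theta_\sigma(L)\ge\Theta_\sigma(L_0)>0$ unless $A,B,c$ are constant, in which
case the left side vanishes. In the periodic case $\rho=0$ for some fixed $R$,
which gives the bound $CL^\sigma$.
\end{proof}

\section{The limit $L\to\infty$: Proof of Theorems \ref{inf} and \ref{infrate}}

Let $u_\eps(\cdot;y,q)$ be the solution of $\tilde H(x,y,Du+q,D^2u)=\eps u$ given
by Lemma~\ref{disc}. For bounded $q,q'$, \eqref{comp} gives
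\begin{equation}\label{param}
\eps\|u_\eps(\cdot;y,q)-u_\eps(\cdot;y',q')\|
\le C\big(|(A,B,c)(y)-(A,B,c)(y')|+|q-q'|\big).
\end{equation}
Letting $\eps\to0$, we get the same bound for
$|\overline H(y,q)-\overline H(y',q')|$. In \eqref{test}, the choice $v=0$ shows
that $\overline H$ is within $\|\tilde c\|$ of
\[
\overline H_0(y,q):=q\cdot A(y)q+B(y)\cdot q+c(y).
\]
Convex combinations of the $u_\eps$, used as test functions, show that
$\overline H$ is convex in $q$. So Proposition~\ref{ishii} applies.

Fix $R\ge1$ and put
\[
T=\sqrt{RL},\qquad\theta=\rho(R;\tilde c)+\sqrt{R/L}.
\]
Then $1/T$, $R/T$ and $T/L$ are all at most $\theta$. We shall prove that
$|\lambda(L,p)-\Lambda(p)|\le C\theta$. Both numbers are bounded, so we may assume
that $\theta$ is small. In particular $1\le R\le T\le L$.

We use two properties of $\tilde H$. It is Lipschitz in $(y,q,X)$ for bounded
$(q,X)$, and it is convex in $(q,X)$. Hence, if $m$ is a probability measure and
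$P,X$ are measurable functions bounded by $C$, Jensen's inequality gives
\begin{equation}\label{jensen}
\tilde H\Big(x,y,\int P\,dm+O(\theta),\int X\,dm+O(\theta)\Big)
\le\int\tilde H(x,y,P,X)\,dm+C\theta.
\end{equation}

\begin{lemma}\label{upper}
$\lambda(L,p)\le\Lambda(p)+C\theta$.
\end{lemma}

\begin{proof}
By \eqref{infsup} and rescaling, there is a bounded Lipschitz function $W$ such
that $q(z)=DW(z)-p$ satisfies
\[
\overline H(z/L,q(z))\le\Lambda(p)+\theta\qquad\text{for a.e. }z.
\]
By coercivity $|q(z)|\le C$. Put
$\psi_z=u_{1/T}(\cdot;z/L,q(z))-T\overline H(z/L,q(z))$, which is measurable in
$z$ by \eqref{param}. In the equation for $\psi_z$ the only variable coefficient
is $\tilde c$. So Lemma~\ref{disc} gives
\begin{gather*}
\|\psi_z\|\le CT\theta,\qquad\|D\psi_z\|+\|D^2\psi_z\|\le C,\\
\tilde H(x,z/L,D\psi_z(x)+q(z),D^2\psi_z(x))\le\Lambda(p)+C\theta
\qquad\text{for all }x.
\end{gather*}
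Define the test function $U\in C_b^2$ by
\begin{equation}\label{U}
U(x)=\int\eta_T(x-z)\,\big(W(z)+\psi_z(x)\big)\,dz.
\end{equation}
We have $\|D^k\eta_T\|_{L^1}\le CT^{-k}$ and $D^2(\eta_T*W)=O(1/T)$. Therefore,
with $dm=\eta_T(x-z)\,dz$,
\[
DU(x)-p=\int\big(D\psi_z(x)+q(z)\big)\,dm+O(\theta),\qquad
D^2U(x)=\int D^2\psi_z(x)\,dm+O(\theta).
\]
On the support of $m$ we have $|x/L-z/L|\le\theta$. So \eqref{jensen} gives
\[
\tilde H(x,x/L,DU-p,D^2U)\le\Lambda(p)+C\theta,
\]
and \eqref{test} finishes the proof.
\end{proof}

\begin{lemma}\label{lower}
$\Lambda(p)\le\lambda(L,p)+C\theta$.
\end{lemma}

\begin{proof}
Lemma~\ref{disc}, with $\eps$ small, gives $u\in C_b^2$ such that
\begin{equation}\label{sub}
\tilde H(x,x/L,Du-p,D^2u)\le\lambda(L,p)+\theta,\qquad\|Du\|+\|D^2u\|\le C.
\end{equation}
The constant is independent of $L$ because $L\ge1$. Put $W=\eta_T*u$. By
\eqref{infsup} with $w(y)=W(Ly)/L$, it suffices to show that, for every $x_0$,
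\begin{equation}\label{goal}
\overline H(x_0/L,\xi-p)\le\lambda(L,p)+C\theta,\qquad\text{where }\xi=DW(x_0).
\end{equation}

Let $k(x)=\eta_T(x_0-x)$ and $\tilde u(x)=u(x)-u(x_0)-\xi\cdot(x-x_0)$. Then
$|\tilde u|\le CT$ on $\BB(x_0,T)$, and the choice of $\xi$ gives
\begin{equation}\label{cancel}
\int\tilde u\,Dk=-\int k\,(Du-\xi)=0.
\end{equation}
Choose $\pi$ as in \eqref{pi} for $\tilde c$, and average $k\tilde u$ over almost
periods:
\begin{equation}\label{psi}
\psi(x)=\int(k\tilde u)(x+\pi(z))\,dz.
\end{equation}
This is a locally finite sum of translates of $k\tilde u$, and $\psi\in C_b^2$.

Fix $x$ and write $x_z=x+\pi(z)$. We have $|x_z-(x+z)|\le2R\le2T$. So every
Lipschitz function $g$ supported in $\BB(x_0,T)$ satisfies
\[
\int g(x_z)\,dz=\int g+O\big(RT^n\|Dg\|\big).
\]
For $g=k$ and for $g=\tilde u\,Dk$ we have $\|Dg\|\le CT^{-n-1}$. With
\eqref{cancel}, this gives
\[
\int k(x_z)\,dz=1+O(\theta),\qquad\int(\tilde u\,Dk)(x_z)\,dz=O(\theta).
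\]
Also $D^2(k\tilde u)-kD^2u=O(T^{-n-1})$, and $x_z\in\BB(x_0,T)$ only for $z$ in a
set of measure $O(T^n)$. Let $m$ be the probability measure proportional to
$k(x_z)\,dz$. Differentiating \eqref{psi}, we find
\[
D\psi(x)+\xi=\int Du(x_z)\,dm+O(\theta),\qquad
D^2\psi(x)=\int D^2u(x_z)\,dm+O(\theta).
\]
On the support of $m$ we have $|x_z/L-x_0/L|\le\theta$ and
$|\tilde c(x_z)-\tilde c(x)|\le\theta$. Hence \eqref{jensen} and \eqref{sub} give
\begin{align*}
\tilde H(x,x_0/L,D\psi+\xi-p,D^2\psi)
&\le\int\tilde H\big(x_z,x_z/L,Du(x_z)-p,D^2u(x_z)\big)\,dm+C\theta\\
&\le\lambda(L,p)+C\theta.
\end{align*}
This holds for every $x$, so \eqref{goal} follows from \eqref{test}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{inf} and \ref{infrate}}]
Lemmas~\ref{upper} and~\ref{lower} give the estimate of Theorem~\ref{infrate}.
Letting $L\to\infty$ and then $R\to\infty$ gives Theorem~\ref{inf}. If
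$\rho(R;\tilde c)\le CR^{-\tau}$, take $R=L^{1/(2\tau+1)}$ for $L\ge1$. If
$\tilde c$ is periodic, take a fixed $R$ with $\rho(R;\tilde c)=0$.
\end{proof}

\section{Influence of the growth rate: Proof of Theorem \ref{acc}}

Assume that $\tilde c\not\equiv0$ and $\langle\tilde c\rangle=0$. We test against a
weight, in the spirit of the Donsker--Varadhan formula \cite{DV}.

\begin{lemma}\label{gap}
Let $M$ be a constant matrix satisfying (H1), and let $b$ be a constant vector.
The effective Hamiltonian of
\[
H[v]=\tr(MD^2v)+Dv\cdot MDv+b\cdot Dv+\tilde c
\]
is at least some $\kappa>0$ that depends only on
$n,\tilde c,\alpha_m,\alpha_M$ and a bound for $|b|$.
\end{lemma}

\begin{proof}
Some Fourier coefficient of $\tilde c$ is nonzero. So
$\langle g\tilde c\rangle>0$ for some $g=\cos(\xi\cdot x+\vartheta)$ with
$\xi\ne0$. Let $0<t\le1/2$ and $v\in C_b^2$. Average $(1+tg)H[v]$ over a large
ball, and integrate the second order term by parts. The averages of $b\cdot Dv$,
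of $\tilde c$, of $g$ and of the boundary terms vanish as the radius tends to
infinity. The remaining terms containing $v$ are pointwise at least
\[
\tfrac12\alpha_m|Dv|^2-Ct|Dv|\ge-Ct^2.
\]
Hence $\sup H[v]\ge t\langle g\tilde c\rangle-Ct^2$, which is positive for a small
fixed $t$. Take $v=u_\eps$ and let $\eps\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{acc}}]
A subscript $0$ refers to the problem with $\tilde c$ replaced by $0$. That problem
also satisfies \eqref{spread}, since $\inf\tilde c\le0$. Expanding the quadratic
terms and applying Lemma~\ref{gap}, we get
\[
\overline\lambda(p)\ge\overline\lambda_0(p)+\kappa,\qquad
\overline H(y,q)\ge\overline H_0(y,q)+\kappa
\]
for bounded $p,q$ and all $y$. Near-minimizers in \eqref{infsup} have bounded
gradients, so $\Lambda(p)\ge\Lambda_0(p)+\kappa$ for bounded $p$. By
Remark~\ref{speeds}, both limiting speeds increase strictly. The result now
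follows from Theorems~\ref{zero} and~\ref{inf}.
\end{proof}

\end{document}
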